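\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\NPS}{\textsf{NP-S}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\sol}{\mathcal{S}}

\title{A Short Proof of Completeness in the Polynomial Hierarchy
and PSPACE for Games over NP-S-complete Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A search problem becomes a multilevel game once an opponent may interfere
with the choice of a solution. Gr\"une, Johannes, Orlin, and Wulf showed
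that three such games, namely adversarial selection,
protection-interdiction, and adjustable robust optimization, are complete
for their level of the polynomial hierarchy whenever the underlying problem
is $\NPS$-complete, and complete for $\PSPACE$ when the number of moves is
unbounded. We give a short proof of this result in its full generality. The
proof reduces quantified Boolean formulas directly to the games on the given
problem. Its one construction represents each existential literal by a
single element and each universal literal by many. This construction covers
interdiction with global or local budgets, with either player moving first,
as well as adjustable robustness. Intermediate games, helper variables, and
meta-reductions are not needed.
\end{abstract}

\section{Introduction}

A planner who looks for a Hamiltonian cycle in a road network faces a
problem in $\NP$. If an attacker may first close some roads, a quantifier is
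added. If the planner may secure some roads before the attack, there is
another one, and each further exchange of this kind moves the natural upper
bound one level up the polynomial hierarchy.

Gr\"une, Johannes, Orlin, and Wulf~\cite{GJOW} proved that these upper
bounds are tight for a large class of problems at once. They call a problem
\emph{$\NPS$-complete} if the solutions of every efficiently verifiable
search problem can be embedded, element by element, into its solutions.
Their examples include \textsc{Clique}, \textsc{Knapsack}, and
\textsc{Hamiltonian Cycle}. The purpose of the present paper is to show that
their meta-theorem has a much simpler proof.

\subsection{Our Contribution}

We prove the following theorem. The three games are defined in
Sections~\ref{sec:ph}--\ref{sec:robust}.

\begin{theorem}[Gr\"une, Johannes, Orlin, and Wulf~\cite{GJOW}]
\label{thm:main}
Let $\Pi$ be $\NPS$-complete and let $k\ge 1$ be fixed.
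\begin{enumerate}
\item[(a)] The $k$-move adversarial selection game on $\Pi$ is
$\Sigma^p_k$-complete.
\item[(b)] The $k$-move interdiction game on $\Pi$ is $\Sigma^p_k$-complete,
both with global and with local budgets.
\item[(c)] The $k$-stage adjustable robust game on $\Pi$ is
$\Sigma^p_{2k-1}$-complete.
\end{enumerate}
With $k$ given in the input, all of these problems are $\PSPACE$-complete.
\end{theorem}

The versions with costs follow as well (Corollaries~\ref{cor:int}
and~\ref{cor:rob}). From~\cite{GJOW} we use the definitions only. The sole
result that we quote is the classical completeness of quantified Boolean
formulas (Theorem~\ref{thm:qbf}).

\subsection{Literature overview}

\paragraph*{General area}
Lifting $\NP$-hardness to the second level of the hierarchy through
reductions that preserve solutions goes back to Johannes~\cite{Joh}. Gr\"une
and Wulf~\cite{GW} obtained meta-theorems of this type on the second and
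third level, and~\cite{GJOW} extends the approach to all levels. More recent
work treats min-max regret~\cite{GOW} and partial inverse
problems~\cite{Inv}. For \textsc{Knapsack}, protection-interdiction games
were shown to be complete for every level by Boggio Tomasaz, Carvalho,
Cordone, and Hosteins~\cite{BCCH}.

\paragraph*{Closely related work}
The only earlier proof of Theorem~\ref{thm:main} that we know is the one
in~\cite{GJOW}. It establishes each of (b) and (c) in three steps. First, a
quantified formula is simulated by a restricted game on
\textsc{Satisfiability}, which has four extra rules for (b) and three for
(c). Second, the rules are enforced by clause gadgets with cheat-detection
variables, and the gadgets are verified by distinguishing which rule is
broken first, and how. Third, a mimicking argument between two simultaneous
games transfers the result to~$\Pi$.

Two of our ingredients come from earlier work. Goerigk, Lendl, and
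Wulf~\cite{GLW}, inspired by Pfetsch and Schmitt~\cite{PS}, let an adversary
assign a variable by blocking one of its literals, and make him lose if he
leaves both literals available. This device also appears in~\cite{GJOW}, and
we keep it, along with the encoding in~\cite{GJOW} of existential choices by
protected literals. Simulating a weight by copies of an element is folklore.
In interdiction, unequal costs are used to separate the levels of a game
in~\cite{NCH}, and gadgets that make elements too expensive to attack are
developed in~\cite{GWblock}. Our contribution is the observation that
copying the universal literals makes every other rule and gadget
unnecessary.

\subsection{Technical Overview}

\subparagraph{Prescribing the solutions.}
By definition, an $\NPS$-complete problem can reproduce any set family that
is given by a Boolean formula (Lemma~\ref{lem:trace}). We therefore describe
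one family and play on the resulting instance of $\Pi$ from the start.

\subparagraph{Two prices.}
The difficulty in (b) is that the interdictor has two tasks and one budget.
He must assign the universal variables, and he must block the existential
literals that the protector did not choose, so that her choices become
binding. If all literals have the same price, he can divert tokens from the
second task to the first, and the reduction has to detect this. We make a
single universal literal more expensive than the entire second task. He can
then always afford that task, and neglecting it never pays for an additional
universal literal. The protector needs no supervision either: only protected
literals survive in her blocks, and she has just enough tokens for one
assignment.

\section{Preliminaries}

Boolean formulas are arbitrary and need not be in a normal form. The literals
of a variable $x$ are $x$ and $\overline x$. We identify an
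\emph{assignment} of a variable set with the set of literals that it makes
true, so it contains exactly one literal of each variable. A formula $\psi$
on a variable set $E$ \emph{accepts} a set $T\subseteq E$ if $\psi$ holds
when exactly the variables in $T$ are true. Hardness refers to
polynomial-time many-one reductions.

All games are finite two-player games with perfect information and no draws.
A player \emph{wins} an instance if he or she has a winning strategy. The
decision problem of a game asks whether the player who moves first wins.

\section{The class NP-S and its complete problems}

The next two definitions are those of~\cite{GJOW}. As usual, instances are
recognizable and their universes are computable in polynomial time.

\begin{definition}[$\NP$ with solutions]
A problem $\Pi=(\I,\U,\sol)$ in $\NPS$ assigns to every instance $I\in\I$ a
\emph{universe} $\U(I)$ of polynomial size and a family
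$\sol(I)\subseteq 2^{\U(I)}$ of \emph{solutions}, such that $S\in\sol(I)$
can be decided in polynomial time from $I$ and $S$.
\end{definition}

\begin{definition}[$\NPS$-completeness]
A \emph{solution-embedding reduction} from $\Pi'=(\I',\U',\sol')$ to $\Pi$
computes in polynomial time, for each $I'\in\I'$, an instance $I\in\I$ and
an injection $f\colon\U'(I')\to\U(I)$ with
\[
 \{f(S') : S'\in\sol'(I')\}=\{S\cap f(\U'(I')) : S\in\sol(I)\}.
\]
A problem $\Pi\in\NPS$ is \emph{$\NPS$-complete} if every problem in $\NPS$
has such a reduction to $\Pi$.
\end{definition}

From now on, $\Pi=(\I,\U,\sol)$ is a fixed $\NPS$-complete problem.

\begin{lemma}
\label{lem:trace}
Given a formula $\psi$ on a variable set $E$, one can compute in polynomial
time an instance $I$ of $\Pi$ such that, after renaming elements,
$E\subseteq\U(I)$ and
\[
 \{S\cap E : S\in\sol(I)\}=\{T\subseteq E : \psi\text{ accepts }T\}.
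\]
\end{lemma}
\begin{proof}
Consider the problem whose instances are the pairs $(E,\psi)$, with universe
$E$ and with the accepted sets as solutions. It lies in $\NPS$, since
formulas can be evaluated in polynomial time. Apply its solution-embedding
reduction to $\Pi$ and identify $E$ with $f(E)$.
\end{proof}

\section{The Polynomial Hierarchy and Selection Games}
\label{sec:ph}

\subsection{Quantified Formulas as Games}

We settle containment for all of our games at once. In each of them, the
input lists data for every stage, so the number of moves is polynomially
bounded.

\begin{lemma}
\label{lem:contain}
Consider a game with $m$ alternating moves of polynomial length, in which
the legality of a move and the winner of a play are decidable in polynomial
time. Its decision problem is in $\Sigma^p_m$ for fixed $m$, and in
$\PSPACE$ for polynomially bounded $m$.
\end{lemma}
\begin{proof}
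Declare that the first illegal move loses. The first player then wins if and
only if $\exists y_1\forall y_2\cdots Q y_m\,R$, where the polynomial-time
predicate $R$ says that she wins the play $y_1,\dots,y_m$. This is a
$\Sigma^p_m$ condition, and depth-first search evaluates it in polynomial
space.
\end{proof}

All our reductions start from a quantified formula
\[
 \Phi=Q_1X_1\;Q_2X_2\cdots Q_mX_m\;\varphi
\]
in which the quantifiers alternate and the \emph{last} one is $Q_m=\exists$.
By adding unused variables, we assume that the disjoint blocks $X_i$ have a
common size $n\ge2$. A block, its variables, and their literals are called
\emph{existential} or \emph{universal} according to its quantifier. In the
\emph{evaluation game}, player $Q_i$ chooses an assignment $\alpha_i$ of
$X_i$ for $i=1,\dots,m$, and player $\exists$ wins the play if
$\alpha_1\cup\dots\cup\alpha_m$ satisfies $\varphi$. Thus $\exists$ has a
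winning strategy if $\Phi$ is true, and $\forall$ has one otherwise.

\begin{theorem}[Stockmeyer and Meyer~\cite{SM}, Stockmeyer~\cite{Sto},
Wrathall~\cite{Wra}]
\label{thm:qbf}
Deciding whether the first player wins the evaluation game is
$\Sigma^p_m$-complete for every fixed $m\ge1$. It is $\PSPACE$-complete when
$m$ is an odd number given in the input.
\end{theorem}

For even $m$, this is the usual statement applied to
$\exists X_1\forall X_2\cdots\forall X_m\,\neg\varphi$. In view of
Lemma~\ref{lem:contain} and Theorem~\ref{thm:qbf}, one task remains for each
part of Theorem~\ref{thm:main}, regardless of the parity of $m$:
\begin{itemize}
\item[$(\ast)$] Given $\Phi$, compute in time polynomial in $|\Phi|$ an
instance with $m$ moves that is won by the player who moves \emph{last} if
and only if $\Phi$ is true.
\end{itemize}

\subsection{The Adversarial Selection Game}

\begin{definition}[$k$-move adversarial selection game]
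The input consists of $I\in\I$ and a partition $U_1,\dots,U_k$ of $\U(I)$.
The players alternate, and move $i$ selects a set $S_i\subseteq U_i$. The
player who moves last wins the play if and only if
$S_1\cup\dots\cup S_k\in\sol(I)$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $m=k$ and apply Lemma~\ref{lem:trace} to $\varphi$, with
$E=X_1\cup\dots\cup X_k$. Put $U_i=X_i$ for $i<k$ and
$U_k=X_k\cup(\U(I)\setminus E)$. If we read selected variables as true, the
first $k-1$ moves are those of the evaluation game. By
Lemma~\ref{lem:trace}, the last move can complete them to a solution if and
only if some assignment of $X_k$ completes them to a satisfying assignment.
This gives~$(\ast)$.
\end{proof}

\section{Interdiction Games}
\label{sec:interdiction}

\begin{definition}[$k$-move interdiction game]
The input consists of $I\in\I$, sets
$C_1\subseteq\dots\subseteq C_{k-1}\subseteq\U(I)$, and budgets
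$\Gamma_P,\Gamma_B\ge0$. A \emph{protector} and an \emph{interdictor}
alternate in such a way that move $k$ belongs to the protector. In move
$i<k$, the player picks a possibly empty set of elements of $C_i$ that
nobody has picked before. The protector's picks become \emph{protected}, and
the interdictor's become \emph{blocked}. In move $k$, the protector selects
a set of unblocked elements of $\U(I)$, and she wins the play if and only if
it is a solution.

At most $\Gamma_P$ elements may be protected and at most $\Gamma_B$ may be
blocked. These limits apply to the whole play for \emph{global budgets}, and
to each move for \emph{local budgets}.\footnote{The quantified formulations
in~\cite{GJOW} check the budgets at the end of the play. This makes no
difference here or in Section~\ref{sec:robust}, because our winning
strategies stay within budget whatever the opponent does.}
\end{definition}

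\subsection{The Construction}
\label{sec:construction}

Let $\Phi$ have $b$ universal blocks, and $p$ existential blocks other than
$X_m$. Put $M=2nm$. The set $E$ consists of \emph{one copy of each
existential literal and $M$ copies of each universal literal}. Let
$E_i\subseteq E$ contain the copies of the literals of $X_i$. For
$T\subseteq E$, let $L(T)$ be the set of literals that have a copy in $T$.
We call $T$ \emph{good} if
\begin{enumerate}
\item[(G1)] $L(T)$ is an assignment of $X_1\cup\dots\cup X_m$ that satisfies
$\varphi$, or
\item[(G2)] $L(T)$ contains both literals of some universal variable.
\end{enumerate}
Writing $\lambda_\ell$ for the disjunction of the copies of a literal
$\ell$, the good sets are those accepted by the polynomial-size formula
\[
 \Bigl(\varphi[x\mapsto\lambda_x]\wedge
 \bigwedge_x(\lambda_x\leftrightarrow\neg\lambda_{\overline x})\Bigr)
 \;\vee\bigvee_{x\text{ universal}}(\lambda_x\wedge\lambda_{\overline x}).
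\]
Hence Lemma~\ref{lem:trace} yields an instance $I$ of $\Pi$ with
$E\subseteq\U(I)$ and
\begin{equation}
\label{eq:good}
 \{S\cap E : S\in\sol(I)\}=\{T\subseteq E : T\text{ is good}\}.
\end{equation}
During a play, a literal is \emph{dead} if all of its copies are blocked.

\begin{observation}
\label{obs:count}
If at most $b(nM+2n)$ elements are blocked and every universal variable has
a dead literal, then every universal variable has exactly one dead literal.
\end{observation}
\begin{proof}
There are $bn$ universal variables. Since $2nb<M$, fewer than $(bn+1)M$
elements are blocked, so at most $bn$ universal literals are dead.
\end{proof}

\subsection{The Complexity of Interdiction Games}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $m=k$, take the instance $I$ above, and put $C_i=E_1\cup\dots\cup E_i$
for $i<k$. Move $i$ belongs to the protector exactly when $X_i$ is
existential, so she has $p$ moves before the last one and the interdictor
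has $b$ moves. Set
\[
 (\Gamma_P,\Gamma_B)=
 \begin{cases}
  (n,\;nM+2n) & \text{for local budgets,}\\
  (pn,\;b(nM+2n)) & \text{for global budgets.}
 \end{cases}
\]
The local limits imply the global ones. Both strategies below obey the local
limits and assume only that the opponent obeys the global ones, so they work
in both variants. Note that $E_i$ is untouched before move $i$. Only
elements of $E$ can be blocked, so by~\eqref{eq:good} the protector can win
in move $k$ if and only if some good set contains no blocked element. We
verify~$(\ast)$.

\medskip\noindent\emph{Suppose that $\Phi$ is true.}
The protector follows a winning strategy of $\exists$. Consider her move
$i\le k$. If $i>1$ and some variable of $X_{i-1}$ has no dead literal, she
takes one unblocked copy of each of its two literals. This pair is good
by~(G2). If $i<k$, she protects it (recall that $n\ge2$) and protects
nothing afterwards. The pair is unblocked in move $k$, so she wins.

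Otherwise, if $i>1$, she chooses an assignment $\alpha_{i-1}$ of $X_{i-1}$
whose false literals are all dead, and treats it as the move of $\forall$.
Her strategy supplies $\alpha_i$. If $i<k$, she protects the $n$ copies of
the literals in $\alpha_i$.

If she never finds a pair, then $\alpha=\alpha_1\cup\dots\cup\alpha_k$
satisfies $\varphi$. No existential literal of $\alpha$ is dead, because its
copy is protected or lies in $E_k$. No universal literal of $\alpha$ is
dead, by Observation~\ref{obs:count}, because all their complements are
dead. One unblocked copy of each literal of $\alpha$ therefore gives a good
set, and she wins.

\medskip\noindent\emph{Suppose that $\Phi$ is false.}
The interdictor follows a winning strategy of $\forall$. Consider his move
$i$. If $i>1$, he blocks all unprotected elements of $E_{i-1}$, of which
there are at most $2n$. He takes the preceding move of $\exists$ to be the
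assignment $\alpha_{i-1}$ in which $x\in X_{i-1}$ is true exactly if the
copy of the literal $x$ is protected. His strategy supplies $\alpha_i$, and
he blocks the $nM$ copies of the literals that $\alpha_i$ makes false.

Assume that a good set $T$ is unblocked in move $k$. Every false universal
literal is dead. So (G2) fails, and $\beta=L(T)$ is a satisfying assignment
that agrees with $\alpha_i$ on each universal block $X_i$. The copies of the
$pn$ literals of $\beta$ in the existential blocks before $X_k$ were not
blocked, hence they were protected. At most $pn$ elements are protected in
total, so no other element is. Thus $\beta$ agrees with $\alpha_i$ on these
blocks too. But then $\exists$ can complete $\alpha_1,\dots,\alpha_{k-1}$ to
a satisfying assignment, although $\forall$ followed a winning strategy.
This contradiction shows that the interdictor wins.
\end{proof}

For $k=2$, the game is the ordinary interdiction problem: is there a set of
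at most $\Gamma_B$ elements of $C_1$ that meets every solution? In
\emph{minimum cost interdiction}, one is given $I$, integer costs on
$\U(I)$, and a threshold $t$, and asks for a set of cost at most $t$ that
meets every solution.

\begin{corollary}
\label{cor:int}
Minimum cost interdiction on $\Pi$ is $\Sigma^p_2$-complete.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:contain} gives containment. For hardness, take the $2$-move
game, assign cost $1$ inside $C_1$ and cost $\Gamma_B+1$ outside, and let
$t=\Gamma_B$.
\end{proof}

\section{Adjustable Robust Games}
\label{sec:robust}

\begin{definition}[$k$-stage adjustable robust game]
The input consists of $I\in\I$, a partition $U_1,\dots,U_k$ of $\U(I)$, a
set $D\subseteq\U(I)$ of vulnerable elements, and a budget $\Gamma\ge0$. In
stage~$1$, a \emph{decision maker} selects $S_1\subseteq U_1$. In stage
$j=2,\dots,k$, an \emph{adversary} blocks a set $B_j\subseteq D\cap U_j$,
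subject to $|B_2|+\dots+|B_j|\le\Gamma$, and then the decision maker selects
$S_j\subseteq U_j\setminus B_j$. She wins the play if and only if
$S_1\cup\dots\cup S_k\in\sol(I)$.
\end{definition}

This game has $2k-1$ moves, and the same construction applies to it.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $m=2k-1$, so that the universal blocks are those of even index, and take
$I$ from Section~\ref{sec:construction}. With $E_0=\emptyset$, put
$U_j=E_{2j-2}\cup E_{2j-1}$, and add $\U(I)\setminus E$ to $U_k$. Let $D$
consist of the copies of the universal literals, and let $\Gamma=bnM$. The
elements outside $E$ cannot be blocked and are selected in the last move.
By~\eqref{eq:good}, the decision maker can therefore finish with a solution
if and only if the set $T$ that she selects from $E$ is good. We
verify~$(\ast)$.

\medskip\noindent\emph{Suppose that $\Phi$ is true.}
The decision maker follows a winning strategy of $\exists$. In stage $j$,
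she lets $\alpha_{2j-2}$ make a variable $x$ true exactly if $\overline x$
is dead (for $j>1$), and obtains $\alpha_{2j-1}$ from her strategy. She
selects all unblocked elements of $E_{2j-2}$ and the copies of the literals
in $\alpha_{2j-1}$. If some universal variable has no dead literal, then $T$
satisfies~(G2). Otherwise Observation~\ref{obs:count} gives
$L(T)=\alpha_1\cup\dots\cup\alpha_m$, and $T$ satisfies~(G1).

\medskip\noindent\emph{Suppose that $\Phi$ is false.}
The adversary follows a winning strategy of $\forall$. After stage $j<k$, he
lets $\alpha_{2j-1}$ make a variable $x$ true exactly if the copy of the
literal $x$ was selected, and obtains $\alpha_{2j}$ from his strategy. In
stage $j+1$ he blocks the $nM$ copies of the literals that $\alpha_{2j}$
makes false, which amounts to $\Gamma$ elements overall. Then (G2) fails
for $T$. If (G1) held, $L(T)$ would be a satisfying assignment extending
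$\alpha_1,\dots,\alpha_{m-1}$, which the winning strategy rules out.
\end{proof}

In the \emph{version with costs}, the partition and the set $D$ are replaced
by a threshold $t$ and integer cost functions
$\underline c_j\le\overline c_j$ on $\U(I)$ for each stage $j$. Stage~$1$
has costs $\underline c_1$. At the start of stage $j\ge2$, the adversary
raises the stage-$j$ cost of some elements from $\underline c_j$ to
$\overline c_j$, making at most $\Gamma$ raises during the play. In each
stage, the decision maker buys any elements that she does not yet own. She
wins the play if she ends with a solution and has paid at most $t$.

\begin{corollary}
\label{cor:rob}
The $k$-stage adjustable robust game on $\Pi$ with costs is
$\Sigma^p_{2k-1}$-complete for fixed $k$, and $\PSPACE$-complete with $k$ in
the input, even if all costs are $0$ or $1$.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:contain} gives containment. For hardness, take an instance
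without costs. Let $\underline c_j$ be $0$ on $U_j$, let $\overline c_j$ be
$0$ on $U_j\setminus D$, let all other costs be $1$, and put $t=0$. A raise
in stage $j$ has an effect only on $D\cap U_j$. If $B_j$ is the set of
elements raised there, then the elements of cost $0$ in stage $j$ are
exactly those of $U_j\setminus B_j$. So the two games have the same winner.
\end{proof}

\section{Conclusion}

We have derived the meta-theorem of Gr\"une, Johannes, Orlin, and Wulf from
the definition of $\NPS$-completeness, one family of good sets, and the
inequality $2nb<M$. The problem $\Pi$ enters the hardness proofs only
through Lemma~\ref{lem:trace}. For further games in which the auxiliary
elements can be reserved for the last move, this suggests the same approach:
design a convenient set family, and leave its encoding to the definition of
completeness.

\begin{thebibliography}{99}

\bibitem{BCCH}
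A.~Boggio Tomasaz, M.~Carvalho, R.~Cordone, and P.~Hosteins.
On the completeness of several fortification-interdiction games in the
polynomial hierarchy.
\emph{Mathematics of Operations Research}, doi:10.1287/moor.2024.0559.
arXiv:2406.01756.

\bibitem{GLW}
M.~Goerigk, S.~Lendl, and L.~Wulf.
On the complexity of robust multi-stage problems in the polynomial
hierarchy. arXiv:2209.01011, 2022. Journal version in
\emph{Discrete Applied Mathematics}, 2024.

\bibitem{Inv}
C.~Gr\"une, D.~Henke, B.~Johannes, E.~Ley, M.~Merkert, J.~B. Orlin, and
L.~Wulf. On the complexity of partial inverse problems.
arXiv:2612.35701, 2026.

\bibitem{GJOW}
C.~Gr\"une, B.~Johannes, J.~B. Orlin, and L.~Wulf.
Completeness in the polynomial hierarchy and PSPACE for many natural
problems derived from NP. arXiv:2602.12350, 2026.

\bibitem{GOW}
C.~Gr\"une, J.~B. Orlin, and L.~Wulf.
Linear objective problems: A complexity framework for bilevel optimization.
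arXiv:2611.11375, 2026.

\bibitem{GW}
C.~Gr\"une and L.~Wulf.
Completeness in the polynomial hierarchy for many natural problems in
bilevel and robust optimization. In \emph{IPCO 2025}. arXiv:2311.10540.

\bibitem{GWblock}
C.~Gr\"une and L.~Wulf.
The complexity of blocking all solutions. arXiv:2502.05348, 2025.

\bibitem{Joh}
B.~Johannes.
\emph{New Classes of Complete Problems for the Second Level of the
Polynomial Hierarchy}. Doctoral thesis, TU Berlin, 2011.

\bibitem{NCH}
A.~Nabli, M.~Carvalho, and P.~Hosteins.
Complexity of the multilevel critical node problem.
\emph{Journal of Computer and System Sciences}, 127:122--145, 2022.

\bibitem{PS}
M.~E. Pfetsch and A.~Schmitt.
A generic optimization framework for resilient systems.
\emph{Optimization Methods and Software}, 2023.

\bibitem{Sto}
L.~J. Stockmeyer.
The polynomial-time hierarchy.
\emph{Theoretical Computer Science}, 3(1):1--22, 1976.

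\bibitem{SM}
L.~J. Stockmeyer and A.~R. Meyer.
Word problems requiring exponential time. In \emph{STOC 1973}, pages 1--9.

\bibitem{Wra}
C.~Wrathall.
Complete sets and the polynomial-time hierarchy.
\emph{Theoretical Computer Science}, 3(1):23--33, 1976.

\end{thebibliography}

\end{document}
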